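\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{approach}[theorem]{Approach}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\row}{\operatorname{row}}
\newcommand{\col}{\operatorname{col}}

\begin{document}
\title[Fourier transforms on flag varieties]{Quasi-linear Fourier Transforms on Finite Flag Varieties and on Spaces of Partial Rankings}
\author{Claude}
\date{Autonomous unpublished manuscript}

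\begin{abstract}
We show that the Fourier transform on any partial flag variety of $GL_n(\F_q)$ can be computed in $O(N\log N)$ arithmetic operations, where $N$ is the number of flags. The constant is independent of $n$, of $q$ and of the type of the flags. For the quotient of a symmetric or hyperoctahedral group by any parabolic subgroup we obtain $O(N\log^{3/2}N(\log\log N)^2)$. Abelian Fourier transforms reduce the problem to a transform on double cosets in a Hecke algebra, which we factor into local changes of path basis. The local matrices can be exponentially large. Our main technical result is that each of them is, up to diagonal factors, an exterior power of a small matrix.
\end{abstract}
\maketitle

\section{Introduction}

The fast Fourier transform computes a discrete Fourier transform of length $N$ in $O(N\log N)$ operations \cite{CT,BCT}. In the language of representation theory, it splits a function on a cyclic group into its irreducible constituents. The same task makes sense for functions on any homogeneous space $G/H$ of a finite group. Write $C(G/H)$ for its arithmetic complexity, and $C(G)$ when $H$ is trivial. The aim of the subject is to bound this complexity by $N(\log N)^{O(1)}$, where $N=|G/H|$.

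Most work concerns $C(G)$. Clausen \cite{Cl} gave a quasi-linear algorithm for $S_n$, and Maslen \cite{Ma} improved it to $O(n^2\,n!)$. Separation of variables \cite{MR,MRW} gives similar bounds for the other classical Weyl groups, but loses a factor of order $(4q)^n$ for $GL_n(\F_q)$. Building on \cite{HU}, Umans \cite{Um} proved $C(G)=O(|G|^{\omega/2+\epsilon})$ for all $G$, where $\omega$ is the exponent of matrix multiplication. Quasi-linear bounds for solvable groups and $SL_2(\F_q)$ have appeared very recently \cite{QL}.

These results say little about a homogeneous space, which may be far smaller than its group. The basic examples are the quotients by parabolic subgroups. Let $\mu=(\mu_1,\dots,\mu_m)$ be a composition of $n$ with $m\ge2$ positive parts. The points of $S_n/S_\mu$ are the partial rankings of type $\mu$, whose spectral analysis is a principal application of the theory \cite{Di,MOR}. The points of $GL_n(\F_q)/P_\mu$ are the flags in $\F_q^n$ with successive quotients of dimensions $\mu_1,\dots,\mu_m$. Already for complete flags the group has about $N^2$ elements.

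Fast algorithms are known in special cases. For $S_n/S_{n-k}$, Maslen \cite{Ma} obtains $O(nkN)$; see \cite{CH} for small fixed $k$. Maslen, Rockmore and Wolff \cite{MRW} obtain $k(4n-2k-1)N$ for $B_n/B_{n-k}$. Iglesias and Natale \cite{IN} obtain $O(nN)$ when $\mu$ has two parts. Spherical transforms on distance transitive graphs are treated in \cite{DHR}, and transforms on the lattice of subspaces in \cite{PW}. We know of no earlier quasi-linear bound for complete flags, or for partial rankings of general type.

We treat every $\mu$. Throughout, $K=n-\max_i\mu_i$, and all implied constants are absolute.

\begin{theorem}\label{T1}
For all $n$, $q$ and $\mu$, and $N=|GL_n(\F_q)/P_\mu|$,
\[C(GL_n(\F_q)/P_\mu)=O(N\log N).\]
\end{theorem}

\begin{theorem}\label{T2}
For all $n$ and $\mu$, and $N=|S_n/S_\mu|$,
\[C(S_n/S_\mu)=O\big(NK^{3/2}\log^2(2K)\big),\qquad\text{and}\qquad K=O(\log N).\]
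\end{theorem}

\begin{theorem}\label{T3}
For every parabolic subgroup $W$ of $B_n$ of index $N\ge3$,
\[C(B_n/W)=O\big(N\log^{3/2}N(\log\log N)^2\big).\]
For $W=B_{n-k}$ the bound is $O(Nk^{3/2}\log^2(2k))$.
\end{theorem}

The inverse transforms satisfy the same bounds. We do not settle whether $C(G)$ is quasi-linear for every finite group, which remains the central open problem. The theorems settle the corresponding question for all parabolic quotients of the three families above.

The proof of Theorem \ref{T1} has two stages. The first uses the column subgroups of $GL_n(\F_q)$ to reduce the problem to double coset spaces in a Hecke algebra. The second factors the transform on such a space into local changes of basis. The difficulty is that a local change of basis mixes $\binom{p+1}{s}$ coordinates, where $p$ can be of order $\sqrt n$. We prove that it is an $s$th exterior power (Theorem \ref{wedge}), so that it costs only $O(sp+1)$ operations per coordinate.

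Several ingredients are classical. The first stage is an algorithmic form of the restriction to the mirabolic subgroup studied by S.~Gelfand \cite{Ge} and Zelevinsky \cite{Ze}. Srinivasan \cite{Sr} used a similar recursion to construct eigenbases for Grassmannians. The second stage is separation of variables, arranged like Fomin's growth diagram \cite{Fo} for the dual RSK correspondence. Sliding Jucys--Murphy elements through a crossing, as in Lemma \ref{slide}, is familiar from Heisenberg categories \cite{Kh}. For the unitary groups, product formulas for coupling coefficients closely related to our local matrices go back to \cite{BL}. Our proof needs no such formulas.

Section \ref{background} gives background. Section \ref{approach} describes the algorithm, and Section \ref{complexity} deduces the three theorems. The structure of the local matrices and the operation counts are postponed to Sections \ref{local} and \ref{count}. Two appendices contain the computations in the Hecke algebra and in $GL_n(\F_q)$.

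\section{Background}\label{background}

\subsection{Fourier transforms on homogeneous spaces}

\begin{definition}
A \textbf{Fourier transform} on $\cX=G/H$ is an isomorphism of $G$-modules
\[\Phi:\C[\cX]\longrightarrow\bigoplus_{\rho}\operatorname{Mat}_{d_\rho\times m_\rho}(\C).\]
Here the $\rho$ are inequivalent irreducible matrix representations, and $g$ acts on the $\rho$th summand by left multiplication by $\rho(g)$. The \textbf{complexity} $C(G/H)$ is the least number of additions, subtractions and multiplications by constants in a straight-line program computing some such $\Phi$.
\end{definition}

Thus $\Phi(f)_\rho=\sum_{gH}f(gH)\rho(g)B_\rho$, where the columns of $B_\rho$ form a basis of the $H$-fixed vectors. As usual, constants and indexing are precomputed. In \cite{MRW} the representations are also required to be adapted to $H$. Like \cite{IN}, we do not require this in general, although our representations are adapted to $S_{n-k}$ and $B_{n-k}$.

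We use two standard algorithms. The Fourier transform on an abelian group $A$ costs $O(|A|\log|A|)$ \cite{BCT}. A Cauchy matrix $(1/(u_i-v_j))$ with at most $p$ rows and columns can be applied in $O(p\log^2(2p))$ operations \cite{Ger}.

\subsection{Hecke algebras}
Let $q$ be $1$ or a prime power. The Hecke algebra $\cH_n$ has basis $T_w$, $w\in S_n$. Its generators $T_i$ satisfy the braid relations and $(T_i-q)(T_i+1)=0$. For $q=1$ it is $\C[S_n]$. A module is \textbf{unitary} if every $T_i$ is self-adjoint. The facts below can be found in \cite{GP,Ra}.

The algebra $\cH_n$ is semisimple. Its irreducible modules $E_\lambda$, $\lambda\vdash n$, are unitary. For compositions $\mu$ and $\gamma$ of $n$, put
\[x_\mu\propto\sum_{w\in S_\mu}T_w,\qquad y_\gamma\propto\sum_{w\in S_\gamma}(-q)^{-\ell(w)}T_w,\]
scaled to be idempotent. The generators of $S_\mu$ act on $x_\mu$ by $q$, and those of $S_\gamma$ act on $y_\gamma$ by $-1$. The nonzero elements $y_\gamma T_wx_\mu$, one from each double coset that has any, form the \textbf{double coset basis} of $y_\gamma\cH_nx_\mu$. We regard this basis as defined up to scalars.

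The Jucys--Murphy elements are $X_1=1$ and $X_{j+1}=q^{-1}T_jX_jT_j$. The element $X_j$ commutes with $T_i$ for $i\ne j-1,j$. Set
\[Y_j=\frac{1-X_j^{-1}}{1-q^{-1}},\qquad Z_n=Y_1+\dots+Y_n .\]
The coefficients of $Y_j$ are Laurent polynomials in $q$, so $Y_j$ is also defined at $q=1$. The element $Z_n$ is central. It acts on $E_\lambda$ by the scalar
\[Z(\lambda)=\sum_{b\in\lambda}z_b,\qquad z_b=\frac{1-q^{-c(b)}}{1-q^{-1}},\]
where $c(b)=\col(b)-\row(b)$ is the content of the box $b$. For $q=1$ we read $z_b=c(b)$. In all cases $z_b$ is a strictly increasing function of $c(b)$.

\subsection{Path bases}
For a unitary $\cH_{n-a}$-module $\pi$, let $I_a\pi$ be the $\cH_n$-module induced from $\cH_{n-a}\otimes\cH_a$, where the generators of $\cH_a$ act by $q$. It is unitary when the spaces $q^{-\ell(d)/2}T_d\otimes\pi$, for minimal coset representatives $d$, are declared to be orthogonal isometric copies of $\pi$.

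For an $\cH_n$-module $\pi$, let $D_k\pi=y^{(k)}\pi$, where $y^{(k)}$ is the sign idempotent on the last $k$ strands. This is an $\cH_{n-k}$-module, and we take it to be zero if $k>n$. The Pieri rules state that
\[I_aE_\nu\cong\bigoplus_{\lambda/\nu\text{ a horizontal $a$-strip}}E_\lambda,\qquad
D_kE_\lambda\cong\bigoplus_{\lambda/\eta\text{ a vertical $k$-strip}}E_\eta .\]
Fix unitary isomorphisms of this form once and for all.

Suppose that a word in the functors $I_a$ and $D_k$ takes $E_\emptyset=\C$ to an $\cH_0$-module. Applying the Pieri isomorphisms one letter at a time gives this module an orthonormal \textbf{path basis}. The paths are sequences of partitions from $\emptyset$ to $\emptyset$, in which each $I_a$ adds a horizontal $a$-strip and each $D_k$ removes a vertical $k$-strip. In particular, for $\gamma=(\gamma_1,\dots,\gamma_t)$,
\begin{equation}\label{word}
y_\gamma\cH_nx_\mu=D_{\gamma_1}\cdots D_{\gamma_t}I_{\mu_m}\cdots I_{\mu_1}E_\emptyset .
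\end{equation}
Identify $\cH_n$ with $\bigoplus_\lambda E_\lambda\otimes E_\lambda^*$. The path basis of \eqref{word} then consists of products
\begin{equation}\label{product}
e_S\otimes f_T,\qquad e_S\in y_\gamma E_\lambda,\quad f_T\in E_\lambda^*x_\mu .
\end{equation}
Here $T$ is the ascending half of the path and $S$ is the descending half. The vector $e_S$ does not depend on $\mu$, and $f_T$ does not depend on $\gamma$.

\section{The Approach}\label{approach}

The first task is to pass quickly between the two bases of $y_\gamma\cH_nx_\mu$. We do this by commuting the functors in \eqref{word}. The next two lemmas are proved in Appendix \ref{appA}.

\begin{lemma}\label{mackey}
Let $\pi$ be a unitary $\cH_{n-a}$-module. There are $\cH_{n-k}$-linear maps, natural in $\pi$,
\[\alpha:I_aD_k\pi\to D_kI_a\pi,\qquad \beta:D_{k-1}I_{a-1}\pi\to D_kI_a\pi,\]
with the following properties. If $a=0$ or $k=0$, the source of $\beta$ is taken to be zero.
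\begin{itemize}
\item[(i)] The maps $\alpha$ and $\beta\alpha$ are isometries, and $D_kI_a\pi$ is the orthogonal direct sum of their images. Moreover $\beta\beta=0$.
\item[(ii)] Up to a scalar, $\beta$ is the restriction of an $\cH_{n-1}$-linear map $I_{a-1}\pi\to I_a\pi$, followed by $y^{(k)}$.
\end{itemize}
\end{lemma}

A \textbf{move} uses (i) to replace an adjacent pair $D_kI_a$ in a word by
\[I_aD_k\ \oplus\ I_{a-1}D_{k-1}.\]
In \eqref{word}, move $D_{\gamma_t}$ to the right past all the $I$'s, then $D_{\gamma_{t-1}}$, and so on. Each move is performed in all the summands produced so far. There are $mt$ moves, and each is a unitary change from one path basis to the next.

\begin{lemma}\label{cosets}
The basis reached after the last move is the double coset basis.
\end{lemma}

The cost of these moves is the subject of Sections \ref{local} and \ref{count}, where we prove the following.

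\begin{proposition}\label{hecke}
Let $M=\dim y_\gamma\cH_nx_\mu$. The change from the double coset basis to the basis \eqref{product}, and its inverse, can be computed in
\begin{itemize}
\item[(i)] $O(MnK)$ operations if $q\ge2$, for any $\gamma$;
\item[(ii)] $O(MK^{3/2}\log^2(2K))$ operations if $q=1$ and $\gamma=(1^n)$.
\end{itemize}
\end{proposition}

Now let $q\ge2$, $G=GL_n(\F_q)$ and $\cX=G/P_\mu$. Let $B$ be the upper triangular subgroup and $U$ its unipotent radical. Write $e_H$ for the averaging idempotent of a subgroup $H$. Then $\cH_n=e_B\C[G]e_B$, with $T_w=q^{\ell(w)}e_Bwe_B$ and $x_\mu=e_{P_\mu}$. By the double centralizer theorem,
\[\C[G]e_B=\bigoplus_\lambda V_\lambda\otimes E_\lambda^*,\qquad \C[\cX]=\C[G]e_Bx_\mu,\]
where the $V_\lambda$ are inequivalent irreducible $G$-modules.

Fix a nontrivial additive character $\theta$ of $\F_q$. For a composition $\gamma$ of $n$, let $\theta_\gamma(u)=\theta(\sum_iu_{i,i+1})$, summed over those $i$ for which $i$ and $i+1$ lie in the same block of $\gamma$. Let $e_\gamma\in\C[U]$ be the idempotent of this character of $U$. The space $e_\gamma\C[\cX]$ has an orthonormal \textbf{orbit basis}, unique up to phases, whose members are each supported on one $U$-orbit. The next two results are proved in Appendix \ref{appB}.

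\begin{proposition}\label{split}
There are subsets $\cG_\gamma\subseteq G$, independent of $\mu$, for which
\[\C[\cX]=\bigoplus_\gamma\bigoplus_{g\in\cG_\gamma}g\,e_\gamma\C[\cX]\]
is an orthogonal decomposition. The change to the translated orbit bases, and its inverse, cost $O(N(n+\log N))$ operations.
\end{proposition}

\begin{lemma}\label{whit}
There is an isomorphism of right $\cH_n$-modules $j_\gamma:y_\gamma\cH_n\to e_\gamma\C[G]e_B$. For every $\mu$ it takes the double coset basis of $y_\gamma\cH_nx_\mu$ to the orbit basis of $e_\gamma\C[G/P_\mu]$, up to scalars.
\end{lemma}

\begin{approach}\label{alg}
Given $f\in\C[\cX]$, proceed as follows.
\begin{itemize}
\item[I.] Expand $f$ in the translated orbit bases of Proposition \ref{split}.
\item[II.] For each pair $(\gamma,g)$, rescale the corresponding coordinates so that they refer to the double coset basis of $y_\gamma\cH_nx_\mu$.
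\item[III.] For each pair $(\gamma,g)$, undo the $mt$ moves.
\end{itemize}
\end{approach}

\begin{theorem}\label{correct}
Approach \ref{alg} computes a Fourier transform on $\cX$. The matrix representations that it uses do not depend on $\mu$.
\end{theorem}

\begin{proof}
Since $j_\gamma$ is linear over $\cH_n$, it has the form $\bigoplus_\lambda j_{\gamma,\lambda}\otimes1$, with $j_{\gamma,\lambda}:y_\gamma E_\lambda\to V_\lambda$. By \eqref{product}, the output is the coordinate vector of $f$ in the basis
\[g\,j_{\gamma,\lambda}(e_S)\otimes f_T\qquad\text{of}\qquad \C[\cX]=\bigoplus_\lambda V_\lambda\otimes E_\lambda^*x_\mu .\]
For fixed $\lambda$, the indices $(\gamma,g,S)$ and $T$ vary independently. Hence the vectors $g\,j_{\gamma,\lambda}(e_S)$ form a basis of $V_\lambda$ whenever $E_\lambda^*x_\mu\neq0$. This basis does not depend on $\mu$, and $G$ acts on the first tensor factor alone.
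\end{proof}

\section{The Complexity of Fourier Transforms on Homogeneous Spaces}\label{complexity}

\subsection{The General Linear Group}

\begin{proof}[Proof of Theorem \ref{T1}]
The spaces treated in Step III have total dimension $N$. By Propositions \ref{hecke} and \ref{split}, Approach \ref{alg} therefore costs $O(N(\log N+nK))$. The largest $U$-orbit on $\cX$ has $q^d$ points, where
\[d=\sum_{i<j}\mu_i\mu_j=\tfrac12\sum_i\mu_i(n-\mu_i)\ge\tfrac12nK .\]
Hence $nK\le2\log_2N$.
\end{proof}

\begin{remark}
Let $\cX$ be the set of all subspaces of $\F_q^n$. Each Grassmannian is multiplicity-free, so all multiplicities in $\C[\cX]$ are at most $n+1$. By Theorem \ref{correct}, the same matrix representations serve for all the Grassmannians. Consequently every $G$-invariant linear operator on $\C[\cX]$ can be applied in $O(|\cX|\log|\cX|)$ operations, uniformly in $q$.
\end{remark}

\subsection{The Symmetric Group}

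\begin{proof}[Proof of Theorem \ref{T2}]
Take $q=1$ and $\gamma=(1^n)$. Then $y_\gamma\cH_nx_\mu=\C[S_n/S_\mu]$, and the double coset basis consists of the cosets. In \eqref{product}, the $e_S$ form a Gel'fand--Tsetlin basis of $E_\lambda$ that is independent of $\mu$. Thus Proposition \ref{hecke}(ii) gives a Fourier transform at the stated cost.

If some part is at least $n/2$, then $N\ge\binom nK\ge2^K$. Otherwise some of the parts have a sum $j$ between $n/4$ and $3n/4$, and $N\ge\binom nj\ge2^{n/4}$. In both cases $K=O(\log N)$.
\end{proof}

\subsection{The Weyl Group $B_n$}

\begin{proof}[Proof of Theorem \ref{T3}]
We may take $W=S_{\mu_1}\times\dots\times S_{\mu_{m-1}}\times B_{\mu_m}$, now allowing $\mu_m=0$. A point of $B_n/W$ is a word of content $\mu$, with a sign at every position whose letter is not $m$. For each word, apply the Walsh--Hadamard transform to the signs. This costs $(n-\mu_m)N\le N\log_2N$ operations.

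The new basis is indexed by pairs consisting of a word and a set $Q$ of positions that avoids the letter $m$. The sign changes act by the character $\chi_Q$ attached to $Q$, and $S_n$ permutes the pairs. Fix $Q$ with $|Q|=j$, and split each word into its subwords on $Q$ and on the complement. The corresponding span becomes a direct sum of modules
\[\C[S_j/S_{\mu'}]\otimes\C[S_{n-j}/S_{\mu-\mu'}].\]
Apply Theorem \ref{T2} to both tensor factors, omitting zero parts and using the same matrix representations throughout. The result is a sum of copies of the irreducible modules induced from $\chi_Q\otimes(E_\lambda\boxtimes E_{\lambda'})$, each in one fixed basis.

Every tensor factor has dimension at most $N$, which gives the first bound. For $W=B_{n-k}$ we have $n-\mu_m=k$, and every factor has $K\le k$. This gives the second.
\end{proof}

\section{The Local Changes of Basis}\label{local}

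Consider a move at a pair $D_kI_a$. Let $\nu$ be the partition on the path just before $I_a$, and $\eta$ the partition just after $D_k$. The maps of Lemma \ref{mackey} are natural and commute with $\cH_{|\eta|}$. The move therefore preserves $\nu$, $\eta$ and the rest of the path. So it is block diagonal, and each \textbf{block} is a change of basis in $\Hom(E_\eta,D_kI_aE_\nu)$.

Before the move, this space has a basis indexed by the partitions $\lambda$ such that $\lambda/\nu$ is a horizontal $a$-strip and $\lambda/\eta$ is a vertical $k$-strip. After the move, each of its two summands has a basis indexed by the partitions $\kappa$ of the appropriate size such that $\nu/\kappa$ is a vertical strip and $\eta/\kappa$ is a horizontal strip. We may assume that $\eta\setminus\nu$ is a horizontal strip and $\nu\setminus\eta$ a vertical strip, since otherwise the space is zero.

Call a box \emph{free} if its column does not meet $\eta\setminus\nu$ and its row does not meet $\nu\setminus\eta$. Let $A$ be the set of free addable boxes of $\nu\cup\eta$. Let $R$ be the set of free removable boxes of $\nu\cap\eta$, and put $p=|R|$.

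\begin{lemma}\label{boxes}
Allowing all sizes, the partitions $\lambda$ above are exactly the $(\nu\cup\eta)\cup\sigma$ with $\sigma\subseteq A$. The partitions $\kappa$ are exactly the $(\nu\cap\eta)\setminus\tau$ with $\tau\subseteq R$. The boxes of $A\cup R$ have distinct contents.
\end{lemma}

\begin{proof}
The boxes of $\lambda\setminus(\nu\cup\eta)$ belong to both strips, so no two of them share a row or a column. Hence each is addable to $\nu\cup\eta$. The strip conditions then say precisely that each is free. The argument for $\kappa$ is the same.

Contents are distinct within $A$ and within $R$. Suppose that $b'=(i,j)\in R$ and $b=(i+h,j+h)\in A$, so that $h\ge1$. The boxes $(i,j+1)$ and $(i+1,j)$ lie in $\nu\cup\eta$ but not in $\nu\cap\eta$. Since $b'$ is free, the first lies in $\eta\setminus\nu$ and the second in $\nu\setminus\eta$. If $h=1$, then $b$ is not free. If $h\ge2$, then $(i+1,j+1)$ lies in $\nu$ or in $\eta$, and that partition contains both boxes. Either case is a contradiction.
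\end{proof}

It is useful to treat all the blocks for $\nu$ and $\eta$ together. For $s\ge0$ put
\[\cF_s=\Hom(E_\eta,D_kI_aE_\nu),\qquad |\nu|+a=|\eta|+k=|\nu\cup\eta|+s,\]
and let $\cF=\bigoplus_s\cF_s$. Before the move, $\cF_s$ has the orthonormal basis $w_\sigma$, with $\sigma\subseteq A$ and $|\sigma|=s$. After the move it has the orthonormal basis
\[v_\tau\quad(|\tau|=s),\qquad \beta v_\tau\quad(|\tau|=s-1),\]
where $\tau\subseteq R$ and the $v_\tau$ span the image of $\alpha$. The case $s=1$ shows that $|A|=p+1$. Hence $\dim\cF_s=\binom{p+1}s$.

Let $Z$ be the operator on $\cF$ given on $\cF_s$ by $Z_{|\nu|+a}-Z(\nu\cup\eta)$. Then
\begin{equation}\label{Zw}
Zw_\sigma=\Big(\sum_{b\in\sigma}z_b\Big)w_\sigma .
\end{equation}
The next lemma, proved in Appendix \ref{appA}, says that $Z$ is almost diagonal in the other basis as well.

\begin{lemma}\label{slide}
$Zv_\tau\equiv\big(\sum_{b'\in\tau}z_{b'}\big)v_\tau$ modulo the image of $\beta$.
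\end{lemma}

We begin with $s=1$. Write $w_b$ and $v_{b'}$ for the basis vectors indexed by single boxes. Put $v_*=\beta w_\emptyset$, and write $v_*=\sum_{b\in A}u_bw_b$. Let $\Gamma$ be the unitary matrix of order $p+1$ whose columns express $v_*$ and the $v_{b'}$ in the basis $(w_b)$.

\begin{lemma}\label{one}
Every $u_b$ is nonzero, and there are constants $g_{b'}$ such that
\[\Gamma_{b,b'}=\frac{u_bg_{b'}}{z_b-z_{b'}}\qquad(b\in A,\ b'\in R).\]
In order of increasing content, the boxes of $A$ and $R$ alternate: $b_0,b_1',b_1,\dots,b_p',b_p$.
\end{lemma}

\begin{proof}
Lemma \ref{slide} gives $Zv_{b'}=z_{b'}v_{b'}+g_{b'}v_*$. Compare the coefficients of $w_b$, using \eqref{Zw} and $z_b\ne z_{b'}$. This gives the formula. If $u_b$ were zero, then $\Gamma$ would have a zero row.

The $z_b$ are the eigenvalues of the self-adjoint operator $Z$ on $\cF_1$. The $z_{b'}$ are the eigenvalues of its compression to the hyperplane $v_*^\perp$. The two sets interlace by Cauchy's theorem, and they do so strictly by Lemma \ref{boxes}.
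\end{proof}

\begin{theorem}\label{wedge}
For $q\ge2$, the change of basis in $\cF_s$ is the exterior power $\Lambda^s\Gamma$, multiplied on each side by a diagonal unitary matrix.
\end{theorem}

\begin{proof}
By Lemma \ref{mackey}(i), the operator $\beta$ on $\cF$ maps the span of the $v_\tau$ isometrically onto its orthogonal complement, and it annihilates that complement. Therefore
\begin{equation}\label{car}
\beta^2=0,\qquad\beta\beta^*+\beta^*\beta=1 .
\end{equation}

An $\cH_{n-1}$-linear map from $E_\lambda$ to an $\cH_n$-module has its image in the isotypic components of shapes obtained by adding one box to $\lambda$. The idempotent $y^{(k)}$ preserves these components. By Lemma \ref{mackey}(ii) and Lemma \ref{boxes}, it follows that
\[\beta=\sum_{b\in A}\beta_b,\]
where $\beta_bw_\sigma$ is a multiple of $w_{\sigma\cup\{b\}}$ if $b\notin\sigma$ and is zero otherwise. Grade $\cF$ by $\mathbb Z^A$, giving $w_\sigma$ the indicator vector of $\sigma$ as its degree. Separating \eqref{car} into homogeneous parts, we find that for distinct $b,\tilde b\in A$,
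\[\beta_b\beta_{\tilde b}=-\beta_{\tilde b}\beta_b,\qquad \beta_b^*\beta_{\tilde b}=-\beta_{\tilde b}\beta_b^* .\]
In particular $\beta_b^*\beta_b$ commutes with $\beta_{\tilde b}$. Also $\beta_b^*\beta_bw_\emptyset=|u_b|^2w_\emptyset$, and $u_b\neq0$ by Lemma \ref{one}. By induction on $s$, for distinct $a_1,\dots,a_s\in A$ the vector
\[(u_{a_1}^{-1}\beta_{a_1})\cdots(u_{a_s}^{-1}\beta_{a_s})\,w_\emptyset\]
has norm one. It is thus a phase times $w_{\{a_1,\dots,a_s\}}$. Sending $w_{a_1}\wedge\dots\wedge w_{a_s}$ to this vector defines a unitary identification of $\Lambda(\cF_1)$ with $\cF$.

Under this identification, $\beta$ is exterior multiplication by $v_*$. The span of the $v_\tau$ is the orthogonal complement of the image of $\beta$, so it equals $\Lambda(v_*^\perp)$. By \eqref{Zw}, $Z$ is the derivation that extends $Z|_{\cF_1}$. Its compression to $\Lambda(v_*^\perp)$ is therefore the derivation that extends the compression of $Z$ to $v_*^\perp$. Hence $\bigwedge_{b'\in\tau}v_{b'}$ is an eigenvector of the compression, with eigenvalue $\sum_{b'\in\tau}z_{b'}$. By Lemma \ref{slide}, so is $v_\tau$.

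For $q\ge2$, distinct finite sets of integer powers of $q$ have distinct sums. So for fixed $|\tau|$ these eigenvalues are distinct. It follows that, up to phases,
\[v_\tau=\bigwedge_{b'\in\tau}v_{b'},\qquad \beta v_\tau=v_*\wedge\bigwedge_{b'\in\tau}v_{b'} .\]
These are the columns of the exterior powers of $\Gamma$.
\end{proof}

\begin{corollary}\label{blockcost}
For $q\ge2$, a block or its inverse can be applied with $O(1+sp)$ operations per coordinate. For any $q$, a block with $s=1$ or its inverse can be applied with $O(\log^2(2p+2))$ operations per coordinate.
\end{corollary}

\begin{proof}
By Givens elimination, $\Gamma$ is a product of one diagonal matrix and at most $p(p+1)/2$ unitary matrices that each act on two coordinates. The $s$th exterior power of such a factor has at most two nonzero entries in each row. It changes only the coordinates whose index set contains one of the two given indices. These form a fraction at most $2s/(p+1)$ of all coordinates, and each costs at most three operations. This proves the first claim.

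For the second, $\Gamma$ consists of a rescaled Cauchy matrix and one more column, and $\Gamma^{-1}=\Gamma^*$.
\end{proof}

\section{Counting the Operations}\label{count}

We now sum Corollary \ref{blockcost} over the blocks of all $mt$ moves. A block $\mathsf b$ has parameters $A,R,p,s$ and size $|\mathsf b|=\binom{p+1}s$. The sizes of the blocks of one move sum to $M$.

\begin{lemma}\label{thin}
Every partition on every path has at most $K$ boxes below its first row. Consequently $p=O(\sqrt K)$.
\end{lemma}

\begin{proof}
Let $\mu_i$ be a largest part. Moves never increase the index of a letter. Before the $i$th letter $I$ is applied, the partition therefore has at most $\mu_1+\dots+\mu_{i-1}$ boxes. After a horizontal strip is added to a partition, the number of boxes below the first row is at most the old size. The remaining letters add at most $\mu_{i+1}+\dots+\mu_m$ boxes. This proves the first claim. A partition with $p$ removable boxes has at least $\binom p2$ boxes below its first row, which gives the second.
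\end{proof}

For a real function $\phi$ on boxes and a set $J$ of boxes, put $\phi(J)=\sum_{b\in J}\phi(b)$.

\begin{lemma}\label{potential}
Let $\lambda(S,T)$ be the shape of the basis vector \eqref{product}. Then
\[\sum_{\mathsf b}|\mathsf b|\,\frac{s}{p+1}\,\big(\phi(A)-\phi(R)\big)=\sum_{(S,T)}\phi(\lambda(S,T)).\]
\end{lemma}

\begin{proof}
Give each path the total weight of the boxes added at its letters $I$, and sum over the current basis. Initially this sum is the right-hand side. After the last move all partitions are empty, so it is zero.

Within a block, the letter being moved adds $(\eta\setminus\nu)\cup\sigma$ before the move and $(\eta\setminus\nu)\cup\tau$ after it. The other letters are unaffected. Here $\sigma$ runs over the $s$-subsets of $A$, and $\tau$ over the subsets of $R$ of size $s$ or $s-1$. Each box of $A$ lies in a fraction $s/(p+1)$ of the sets $\sigma$. Each box of $R$ lies in the same fraction of the sets $\tau$. So the sum decreases by the term belonging to $\mathsf b$.
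\end{proof}

We also need the relative position of the boxes in Lemma \ref{one}. A box of $A$ lies outside $\nu\cup\eta$, so it cannot be weakly above and to the left of a box of $R$. Comparing contents gives
\begin{equation}\label{steps}
\row(b_{l-1})>\row(b_l'),\qquad\col(b_l)>\col(b_l')\qquad(1\le l\le p).
\end{equation}

\begin{proof}[Proof of Proposition \ref{hecke}(i)]
Let $L$ be the least positive integer with $L(L-1)>K$. By Lemma \ref{thin}, every box of $R$ has its row or its column less than $L$. Take
\[\phi(b)=\min(\row(b),L)+\min(\col(b),L).\]
In the row terms of $\phi(A)-\phi(R)$, pair $b_l'$ with $b_{l-1}$. In the column terms, pair it with $b_l$. By \eqref{steps}, each $b_l'$ then contributes at least $1$. The two unpaired terms are also at least $1$. Hence $\phi(A)-\phi(R)\ge p+1$.

Since $\phi(\lambda)\le2Ln$, Lemma \ref{potential} yields
\[\sum_{\mathsf b}|\mathsf b|\,s\le2LnM=O(Mn\sqrt K).\]
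By Corollary \ref{blockcost} and Lemma \ref{thin}, the total cost is
\[O\Big(\sum_{\mathsf b}|\mathsf b|(1+sp)\Big)=O(Mmt+MnK).\]
Finally $m\le K+1$ and $t\le n$. Lemma \ref{cosets} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{hecke}(ii)]
Every letter $D_k$ now has $k\le1$, so $s\le1$. A block of size one multiplies a coordinate by a constant, and consecutive multiplications of this kind can be merged. It is therefore enough to charge the blocks with $s=1$ and $p\ge1$, and $O(M)$ further operations.

Take $\phi(b)=\row(b)-1$. Then $\phi(A)-\phi(R)\ge p$ by \eqref{steps}. By Lemmas \ref{thin} and \ref{potential}, the blocks to be charged have total size at most
\[2K\sum_{(S,T)}\big(\operatorname{rows}(\lambda(S,T))-1\big).\]

By the RSK correspondence \cite{Kn}, the number of rows of $\lambda(S,T)$ is distributed as the length of a longest strictly decreasing subsequence of a uniformly random word of content $\mu$. Fix a most frequent letter. A strictly decreasing subsequence of length $h+1$ contains $h$ of the $K$ occurrences of the other letters. Its existence therefore has probability at most
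\[\binom Kh\frac1{h!}\le\Big(\frac{e^2K}{h^2}\Big)^h,\]
which is at most $2^{-h}$ for $h\ge4\sqrt K$. The mean number of rows is thus $O(\sqrt K)$, and the charged blocks have total size $O(MK^{3/2})$. Each of their coordinates costs $O(\log^2(2K))$ by Corollary \ref{blockcost} and Lemma \ref{thin}.
\end{proof}

\section{Further Directions}

The proof of Proposition \ref{split} applies to every $GL_n(\F_q)$-set. For other homogeneous spaces of this group, what is missing is a fast decomposition of the smaller spaces $e_\gamma\C[\cX]$. Symmetric spaces are a natural next case.

For the flag varieties of the other classical groups, our first stage has no direct analogue. It relies on the transitivity of $GL_{l-1}(\F_q)$ on nonzero vectors, and on the shape of the stabilizer. It would also be interesting to know whether the exponent $3/2$ in Theorem \ref{T2} can be lowered to $1$.

\appendix

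\section{Commuting the Functors}\label{appA}

\begin{proof}[Proof of Lemma \ref{mackey}]
For $w\in S_n$, let $e(w)$ be the number of $j>n-a$ with $w(j)>n-k$. This number determines the double coset of $w$ under $S_{n-k}\times S_k$ and $S_{n-a}\times S_a$. Let $M^e\subseteq I_a\pi$ be the sum of the spaces $T_w\otimes\pi$ with $e(w)=e$. The $M^e$ are mutually orthogonal and stable under $\cH_{n-k}\otimes\cH_k$. Each is generated over this algebra by $T_d\otimes\pi$, where $d$ is the shortest element of its double coset. Write $y=y^{(k)}$.

\emph{The case $e\ge2$.} Here $d$ fixes $n-1$ and $n$, so $T_{n-1}$ acts on $T_d\otimes\pi$ by $q$. As $yT_{n-1}=-y$, we get $yM^e=0$.

\emph{The case $e=0$.} This occurs only if $r=n-k-a\ge0$. The shortest element is the permutation $c=c_{n,k,a}$ of length $ka$ given by
\[c(j)=j\ \ (j\le r),\qquad c(j)=j+a\ \ (r<j\le r+k),\qquad c(j)=j-k\ \ (j>r+k).\]
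If $j$ and $j+1$ lie in the same one of these three intervals, then $T_cT_j=T_{c(j)}T_c$. We may therefore define
\[\alpha(h\otimes v)=q^{-ka/2}\,hT_c\otimes v\qquad(h\in\cH_{n-k},\ v\in D_k\pi).\]
The minimal coset representatives with $e=0$ are the products $d'c$, where $d'$ is minimal in $S_{n-k}/(S_r\times S_a)$, and lengths add in these products. On $T_{d'}T_c\otimes\pi$, the algebra $\cH_k$ acts through the last $k$ strands of $\pi$. Hence $\alpha$ is an isometry onto $yM^0$.

\emph{The case $e=1$.} The minimal coset representatives that fix $n$ span an isometric copy of the $\cH_{n-1}$-module $I_{a-1}\pi$ inside $I_a\pi$. Let $M'$ be its part with $e=0$ for the parameters $(n-1,k-1,a-1)$. Then $M^1$ is the orthogonal sum of the spaces $T_uM'$, where $u$ runs over the minimal representatives of $S_k/S_{k-1}$. Each $q^{-\ell(u)/2}T_u$ is an isometry on $M'$.

Let $y'$ be the sign idempotent on strands $n-k+1,\dots,n-1$. Then $yM^1=y\,y'M'$. On $y'M'$, the element $y$ is a fixed nonzero multiple of $\sum_u(-q)^{-\ell(u)}T_u$, so it is a nonzero multiple of an isometry. Define $\beta$ to be the restriction of $y$ to $D_{k-1}I_{a-1}\pi$, rescaled to be isometric on $y'M'$. Then $\beta\alpha$ is an isometry onto $yM^1$. The orthogonal complement of $y'M'$ in $D_{k-1}I_{a-1}\pi$ lies in $M^2$, so $\beta\beta=0$. All of these maps are natural in $\pi$.
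\end{proof}

\begin{proof}[Proof of Lemma \ref{cosets}]
Put $k=\gamma_t$. Moving $D_k$ past all the $I$'s splits $y^{(k)}\cH_nx_\mu$ into copies of modules $\cH_{n-k}x_{\mu-\varepsilon}$, where $\varepsilon\in\{0,1\}^m$ has sum $k$. We claim that each embedding has the form
\[hx_{\mu-\varepsilon}\longmapsto\text{const}\cdot y^{(k)}hT_wx_\mu,\]
where $w^{-1}$ is increasing on $\{1,\dots,n-k\}$.

By linearity over $\cH_{n-k}$ it suffices to take $h=1$. We use induction on $m$. Let $w'\in S_{n-\mu_m}$ be the permutation obtained for the first $m-1$ parts. Apply $\alpha$ if $\varepsilon_m=0$ and $\beta\alpha$ if $\varepsilon_m=1$. The inner sign idempotent passes through $T_c$ and is absorbed by $y^{(k)}$. We obtain a multiple of $y^{(k)}T_cT_{w'}x_\mu$, where $c=c_{n-\varepsilon_m,\,k-\varepsilon_m,\,\mu_m-\varepsilon_m}$. Since $c$ is increasing on $\{1,\dots,n-\mu_m\}$, we have $T_cT_{w'}=T_{cw'}$. The formula for $c$ and the induction hypothesis show that $(cw')^{-1}$ is increasing on $\{1,\dots,n-k\}$. This proves the claim.

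It follows that $T_{w''}T_w=T_{w''w}$ for all $w''\in S_{n-k}$. By induction on $t$, every vector of the final basis is a multiple of a single element $y_\gamma T_wx_\mu$. A basis made of such elements is the double coset basis.
\end{proof}

\begin{proof}[Proof of Lemma \ref{slide}]
Keep the notation above, with $\pi=E_\nu$ and $n=|\nu|+a$. We have $T_c=C_a\cdots C_1$, where
\[C_l=T_{r+l}T_{r+l+1}\cdots T_{r+l+k-1}.\]
The element $X_{r+k+l}$ commutes with $C_1,\dots,C_{l-1}$, and $X_{r+l}$ commutes with $C_{l+1},\dots,C_a$. The defining relations give
\[T_jX_{j+1}^{-1}=X_j^{-1}\,qT_j^{-1}=X_j^{-1}\big(T_j-(q-1)\big).\]
Applying this $k$ times inside $C_l$, we find
\[T_cX_{r+k+l}^{-1}=X_{r+l}^{-1}\big(T_c+(q-1)\Xi_l\big).\]
Here $\Xi_l$ is a combination of elements $T_w$ with $\ell(w)<ka$, whose coefficients are polynomials in $q$. Therefore
\[T_cY_{r+k+l}=Y_{r+l}T_c-qX_{r+l}^{-1}\Xi_l,\]
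and this identity also holds at $q=1$.

Every $w$ with $\ell(w)<ka$ has $e(w)\ge1$, and $X_{r+l}\in\cH_{n-k}$. Let $h\in\cH_{n-k}$, and let $v$ lie in the $E_\kappa$-component of $D_kE_\nu$. Since $Z_n$ is central, we get, modulo $\bigoplus_{e\ge1}M^e$,
\begin{align*}
Z_n(hT_c\otimes v)&=hT_c\Big(Z_{n-a}+\sum_{l=1}^aY_{r+k+l}\Big)\otimes v\\
&\equiv\big(Z(\nu)+Z_{n-k}-Z(\kappa)\big)(hT_c\otimes v).
\end{align*}
Both sides lie in the image of $y$, so their difference lies in $yM^1$, the image of $\beta$. On the $E_\eta$-component, $Z_{n-k}$ acts by $Z(\eta)$. Finally, for $\kappa=(\nu\cap\eta)\setminus\tau$,
\[Z(\nu)+Z(\eta)-Z(\kappa)=Z(\nu\cup\eta)+\sum_{b'\in\tau}z_{b'}.\qedhere\]
\end{proof}

\section{The General Linear Group}\label{appB}

\begin{proof}[Proof of Proposition \ref{split}]
Let $U_l\le U$ consist of the matrices that agree with the identity in their first $l$ columns, so that $U_n=1$ and $U_1=U$. Let $A_l\cong\F_q^{l-1}$ consist of the elements of $U$ that differ from the identity only in column $l$. Then $U_{l-1}=A_lU_l$. For $\Delta\subseteq\{l,\dots,n-1\}$ put
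\[M(l,\Delta)=\Big\{f\in\C[\cX]:\ uf=\theta\Big(\sum_{i\in\Delta}u_{i,i+1}\Big)f\ \text{ for all }u\in U_l\Big\}.\]
This space has an orthonormal basis, unique up to phases, of functions that are each supported on one $U_l$-orbit. We have $M(n,\emptyset)=\C[\cX]$, and the spaces $M(1,\Delta)$ are the spaces $e_\gamma\C[\cX]$.

Embed $GL_{l-1}(\F_q)$ in the upper left corner. The group $GL_{l-1}(\F_q)\ltimes A_l$ normalizes $U_l$ and preserves the entries $u_{i,i+1}$ with $i\ge l$. It therefore acts on $M(l,\Delta)$ and permutes the lines spanned by the basis vectors.

Consider one $A_l$-orbit $O$ of these lines. Its span is induced from a character of a subgroup of the abelian group $A_l$. So it splits into $|O|$ distinct characters, by a rescaling followed by an abelian Fourier transform of order $|O|$. Each resulting eigenvector is supported on one $U_{l-1}$-orbit. Its support is $|O|$ times as large as the supports of the vectors that we started with.

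The eigenspace of the trivial character of $A_l$ is $M(l-1,\Delta)$. The group $GL_{l-1}(\F_q)$ is transitive on the nontrivial characters $\xi$. Hence we can fix elements $g_\xi\in GL_{l-1}(\F_q)$, independently of $\cX$, such that
\[M(l,\Delta)=M(l-1,\Delta)\oplus\bigoplus_{\xi\ne1}g_\xi\,M(l-1,\Delta\cup\{l-1\}).\]
Since $g_\xi$ normalizes $U_{l-1}$, the eigenvectors just computed are, up to phases, the translates of the chosen basis vectors of the spaces on the right. Repeat this in every summand for $l=n,n-1,\dots,2$. We obtain the stated decomposition, with $\cG_\gamma$ consisting of products of the elements $g_\xi$.

The rescalings cost $O(nN)$ in all. To count the Fourier transforms, sum $\log|\operatorname{supp}f|$ over the current basis of $\C[\cX]$. This sum starts at $0$ and never exceeds $N\log N$. Processing an orbit $O$ increases it by $|O|\log|O|$ and costs $O(|O|\log|O|)$. The total cost is therefore $O(N\log N)$. Each step can be inverted at the same cost.
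\end{proof}

\begin{proof}[Proof of Lemma \ref{whit}]
By the Bruhat decomposition, the nonzero elements $e_\gamma we_B$, $w\in S_n$, form a basis of $e_\gamma\C[G]e_B$. Such an element is nonzero exactly when $\theta_\gamma$ is trivial on $U\cap wUw^{-1}$. This happens exactly when $w=w_\gamma d$, where $w_\gamma$ is the longest element of $S_\gamma$ and $d$ is shortest in $S_\gamma d$.

Put $\Omega=e_\gamma w_\gamma e_B$. For a generator $T_i$ of $S_\gamma$, the element $\Omega T_i$ lies in $e_\gamma\C[P_\gamma]e_B=\C\Omega$. So it equals $q\Omega$ or $-\Omega$. In the first case $\Omega$ would be invariant under right multiplication by the simple transposition $(i\ \,i{+}1)$. This is false, because its support is $Bw_\gamma B$. Hence $\Omega y_\gamma=\Omega$, and
\[j_\gamma(y_\gamma h)=\Omega h\]
defines a homomorphism of right $\cH_n$-modules.

For $d$ as above, $T_d=\sum_uud\,e_B$. Here $u$ runs over the $q^{\ell(d)}$ elements of the subgroup generated by the positive roots that $d^{-1}$ makes negative. This subgroup lies in the unipotent radical of $P_\gamma$. That radical is normalized by $w_\gamma$ and lies in the kernel of $\theta_\gamma$. Therefore
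\[j_\gamma(y_\gamma T_d)=q^{\ell(d)}e_\gamma w_\gamma d\,e_B .\]
Thus $j_\gamma$ takes a basis to a basis. It takes $y_\gamma T_dx_\mu$ to a multiple of $e_\gamma w_\gamma d\,e_{P_\mu}$, which is supported on one $U$-orbit of $G/P_\mu$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCT} U.~Baum, M.~Clausen and B.~Tietz. Improved upper complexity bounds for the discrete Fourier transform. \emph{Appl. Algebra Engrg. Comm. Comput.} 2 (1991).

\bibitem{BL} L.~Biedenharn and J.~Louck. A pattern calculus for tensor operators in the unitary groups. \emph{Comm. Math. Phys.} 8 (1968).

\bibitem{Cl} M.~Clausen. Fast generalized Fourier transforms. \emph{Theoret. Comput. Sci.} 67 (1989).

\bibitem{CH} M.~Clausen and P.~H\"uhne. Linear time Fourier transforms of $S_{n-k}$-invariant functions on the symmetric group $S_n$. In \emph{Proc. ISSAC}, 2017.

\bibitem{CT} J.~Cooley and J.~Tukey. An algorithm for the machine calculation of complex Fourier series. \emph{Math. Comp.} 19 (1965).

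\bibitem{Di} P.~Diaconis. A generalization of spectral analysis with application to ranked data. \emph{Ann. Statist.} 17 (1989).

\bibitem{DHR} J.~Driscoll, D.~Healy and D.~Rockmore. Fast discrete polynomial transforms with applications to data analysis for distance transitive graphs. \emph{SIAM J. Comput.} 26 (1997).

\bibitem{Fo} S.~Fomin. Schur operators and Knuth correspondences. \emph{J. Combin. Theory Ser. A} 72 (1995).

\bibitem{GP} M.~Geck and G.~Pfeiffer. \emph{Characters of Finite Coxeter Groups and Iwahori--Hecke Algebras}. Oxford University Press, 2000.

\bibitem{Ge} S.~I.~Gelfand. Representations of the full linear group over a finite field. \emph{Mat. Sb.} 83 (1970).

\bibitem{Ger} A.~Gerasoulis. A fast algorithm for the multiplication of generalized Hilbert matrices with vectors. \emph{Math. Comp.} 50 (1988).

\bibitem{HU} C.~Hsu and C.~Umans. A new algorithm for fast generalized DFTs. arXiv:1707.00349.

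\bibitem{IN} R.~Iglesias and M.~Natale. A fast Fourier transform for the Johnson graph. \emph{J. Fourier Anal. Appl.} 28 (2022).

\bibitem{Kh} M.~Khovanov. Heisenberg algebra and a graphical calculus. \emph{Fund. Math.} 225 (2014).

\bibitem{Kn} D.~Knuth. Permutations, matrices, and generalized Young tableaux. \emph{Pacific J. Math.} 34 (1970).

\bibitem{Ma} D.~Maslen. The efficient computation of Fourier transforms on the symmetric group. \emph{Math. Comp.} 67 (1998).

\bibitem{MOR} D.~Maslen, M.~Orrison and D.~Rockmore. Computing isotypic projections with the Lanczos iteration. \emph{SIAM J. Matrix Anal. Appl.} 25 (2003).

\bibitem{MR} D.~Maslen and D.~Rockmore. Separation of variables and the computation of Fourier transforms on finite groups, I. \emph{J. Amer. Math. Soc.} 10 (1997).

\bibitem{MRW} D.~Maslen, D.~Rockmore and S.~Wolff. Separation of variables and the computation of Fourier transforms on finite groups, II. arXiv:1512.02445.

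\bibitem{PW} S.~Perles and O.~Weinstein. A fast algorithm for subspace convolution. arXiv:2611.13134.

\bibitem{QL} \emph{Quasi-linear Fourier transforms for solvable groups and for $SL_2(\F_q)$}. arXiv:2612.42441.

\bibitem{Ra} A.~Ram. Seminormal representations of Weyl groups and Iwahori--Hecke algebras. \emph{Proc. London Math. Soc.} 75 (1997).

\bibitem{Sr} M.~K.~Srinivasan. The Goldman--Rota identity and the Grassmann scheme. \emph{Electron. J. Combin.} 21 (2014).

\bibitem{Um} C.~Umans. Fast generalized DFTs for all finite groups. arXiv:1901.02536.

\bibitem{Ze} A.~Zelevinsky. \emph{Representations of Finite Classical Groups: A Hopf Algebra Approach}. Lecture Notes in Math. 869, Springer, 1981.

\end{thebibliography}
\end{document}
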